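\documentclass{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ainf}{\mathbf A_{\mathrm{inf}}}
\newcommand{\Binf}{\mathbf B_{\mathrm{inf}}}
\newcommand{\BdR}{\mathbf B_{\mathrm{dR}}^{+}}
\newcommand{\Bdag}{\mathbf B_{\mathrm{dR}}^{+,\dagger}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\la}{\mathrm{la}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
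\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{Decompletion over the convergent de Rham period ring by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80; 14F30}

\begin{abstract}
Gao and Wang proved that Galois representations over the convergent de Rham
period ring $\Bdag$ decomplete to modules over convergent power series, with
the same cohomology. We deduce this theorem from its reduction modulo $t$, which
is due to Tate and Sen. The argument is linear, and its only estimate is a
geometric series: a linear equation that can be solved on every Tate twist with
one constant can be solved on a smaller disc. We also recover the theorems of
Gao and Wang comparing $\Bdag$- and $\BdR$-representations under $p$-adic
non-Liouville conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

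\section{Introduction}

The subject of this paper is the theory of Galois representations over the
convergent subring $\Bdag\subset\BdR$. The ring goes back to Colmez
\cite{Col08}, its Galois cohomology was computed by Wiersig \cite{Wie}, and Gao
and Wang \cite{GW26} proved a decompletion theorem for all its representations.
We give a short proof of their theorem (\S\ref{ss:decomp}) and of the three
convergence theorems that they derive from it (\S\ref{ss:conv}). The proofs are
compared with earlier ones in \S\ref{ss:compare}.

We begin with notation and the classical theory. Let $K$ be a complete
discretely valued field of characteristic $0$ whose residue field $k$ is perfect
of characteristic $p$, and let $C$ be the completion of $\overline K$. Put
$K_m=K(\mu_{p^m})$, $K_\infty=\bigcup_mK_m$, and
\[
G=\Gal(\overline K/K),\quad H=\Gal(\overline K/K_\infty),\quad
\Gamma=G/H,\quad \Gamma_m=\Gal(K_\infty/K_m).
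\]
For $m\gg0$ the cyclotomic character $\chi$ identifies $\Gamma_m$ with
$1+p^m\Z_p$, and we fix topological generators $\gamma_m$ with
$\gamma_{m+1}=\gamma_m^p$. The symbol $\Rep$ refers to finite free modules with
a continuous semi-linear action (see \S\ref{ss:defs}).

\begin{theorem}[Tate, Sen]\label{thm:TS}\hfill
\begin{enumerate}
\item $C^H=\widehat K_\infty$, and $H^i(H,C)=0$ for $i\ge1$.
\item There is a constant $\kappa$ such that, for all $m\gg0$, we have
$\widehat K_\infty=K_m\oplus K_m^\perp$, where $K_m^\perp$ is a closed
$\Gamma$-stable $K_m$-subspace on which $\gamma_m-1$ has an inverse of norm at
most $\kappa$.
\item Every object of $\Rep_G(C)$ has a basis of $H$-fixed vectors in which all
the matrices of $G$ have entries in one field $K_m$.
\end{enumerate}
\end{theorem}

Items (1) and (2) are in \cite[\S3]{Tat67} (for (2) see also
\cite[Prop.~4.1.1]{BC08}), and Item (3) is in \cite{Sen81}. For $m\gg0$, the
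operator $\Theta=\log\gamma_m/\log\chi(\gamma_m)$ on the $K_m$-span of such a
basis is the \emph{Sen operator}, and its eigenvalues are the \emph{Sen
weights}. Fontaine lifted this theory to $\BdR$. We need his result only to
construct the lattice in Theorem~\ref{thm:C}(1).

\begin{theorem}[{\cite[\S3]{Fon04}}]\label{thm:Fon}
Let $\widehat W\in\Rep_G(\BdR)$. Let $\widehat D_N$ be the union of the finite
dimensional $\Gamma$-stable $K$-subspaces of $(\widehat W/t^N)^H$, and let
$\widehat D=\varprojlim_N\widehat D_N$. Then $\widehat D$ is finite free over
$K_\infty[[t]]$, we have $\widehat D/t^N=\widehat D_N$, and
$\BdR\otimes_{K_\infty[[t]]}\widehat D=\widehat W$. The derivative $\phi$ of the
$\Gamma$-action on $\widehat D$ is $K_\infty$-linear, commutes with $\Gamma$,
reduces to $\Theta$, and satisfies $\phi t=t(\phi+1)$.
\end{theorem}

\subsection{Decompletion results}\label{ss:decomp}

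\begin{construction}\label{cons:rings}
Let $\Ainf=W(\mathcal O_{C^\flat})$, and give $\Binf=\Ainf[1/p]$ the $p$-adic
norm. Let $\varepsilon=(1,\zeta_p,\dots)\in C^\flat$, let
$t=\log[\varepsilon]$, and let $\xi=([\varepsilon]-1)/([\varepsilon^{1/p}]-1)$,
which generates the kernel of $\theta\colon\Ainf\to\mathcal O_C$. For an integer
$r\ge1$, let $B_r=\Binf\langle\xi/p^r\rangle$ be the image of
\[
\Binf\langle T\rangle\to\BdR,\qquad T\mapsto\xi/p^r.
\]
This map is continuous, so $B_r$ is a Banach algebra for the quotient norm
$|\cdot|_r$. Put $L_r=B_r^H$ and
\[
B=\bigcup_rB_r,\qquad L=\bigcup_rL_r,\qquad
K_m\{t\}=\bigcup_rK_m\langle t/p^r\rangle,\qquad R=\bigcup_mK_m\{t\}.
\]
In \cite{GW26} the rings $B$, $L$, $R$ are written $\Bdag$,
$\mathbf L_{\mathrm{dR},K}^{+,\dagger}$, $\mathbf L_{K,\infty}^{+,\dagger}$.
\end{construction}

\begin{introthm}[Decompletion, {\cite[Thm.~1]{GW26}}]\label{thm:A}
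The ring of locally analytic vectors of $L$ is $R$.
\begin{enumerate}
\item Base change gives equivalences of tensor categories
\[
\Rep_\Gamma(R)\simeq\Rep_\Gamma(L)\simeq\Rep_G(B).
\]
An object $W\in\Rep_G(B)$ corresponds to $V=W^H$ and to $D=V^{\la}$.
\item Let $\phi$ be the derivative of the $\Gamma$-action on $D$, and put
$\RG(\phi,D)=[D\xrightarrow{\phi}D]$. There are quasi-isomorphisms
\[
\RG(G,W)\simeq\RG(\Gamma,V)\simeq\RG(\Gamma,D)\simeq\RG(\phi,D)^{\Gamma=1},
\]
the cohomology lies in degrees $0$ and $1$, and
$\RG(\phi,D)\simeq\RG(G,W)\otimes_KK_\infty$.
\item $H^0(G,W)$ has finite dimension over $K$, while $H^1(G,W)$ can have
infinite dimension.
\end{enumerate}
\end{introthm}

\begin{proof}[Idea of proof]
The ring $B$ is not $t$-adically complete. However, if the elements $x_n$ lie in
one $B_r$ and their norms grow at most exponentially, then $\sum t^nx_n$
converges in some $B_{r'}$. So a d\'evissage that loses a fixed factor at each
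step converges (Lemma~\ref{lem:dev}).

We use this three times. The first use shows that $W$ has no higher
$H$-cohomology. For the second, put $\delta=(\gamma_m-1)/\pi$ for a suitable
power $\pi$ of $p$, and let $D_m\subset V$ consist of the vectors whose
$\delta$-orbit is bounded. Thus $D_m$ is the kernel of the linear operator
$(v_j)\mapsto(v_{j+1}-\delta v_j)$ on bounded sequences. Tate's estimate makes
this operator surjective on every graded piece with one constant. It is
therefore surjective, and Sen's basis lifts to $D_m$. The third use shows that
the lifted basis generates $D_m$ over $K_m\{t\}$.
\end{proof}

\subsection{Convergence results}\label{ss:conv}

For $\lambda\in C$, let $\type(\lambda)$ be the radius of convergence of
$\sum_{n\ge0,\,n\ne\lambda}z^n/(\lambda-n)$. So $\type(-\lambda)>0$ says that
$|\lambda+n|^{-1}$ grows at most exponentially as $n\to+\infty$. The Sen weights
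of a representation over $B$ or $\BdR$ are those of its reduction modulo $t$.

\begin{introthm}[Cohomology comparison, {\cite[Thm.~2]{GW26}}]\label{thm:B}
Let $W\in\Rep_G(B)$ have Sen weights $\lambda_i$ with $\type(-\lambda_i)>0$ for
all $i$. Then $\RG(G,W)\to\RG(G,\BdR\otimes_BW)$ is a quasi-isomorphism, and the
cohomology is finite dimensional over $K$.
\end{introthm}

A \emph{lattice} in $\widehat W\in\Rep_G(\BdR)$ is a $G$-stable $B$-submodule
$W$ such that $\BdR\otimes_BW\to\widehat W$ is an isomorphism.

\begin{introthm}[Non-categorical convergence, {\cite[Thm.~3]{GW26}}]\label{thm:C}
Let $\widehat W\in\Rep_G(\BdR)$ have Sen weights $\lambda_i$.
\begin{enumerate}
\item $\widehat W$ contains a lattice.
\item If $\type(-\lambda_i)>0$ for all $i$, then
$\RG(G,W)\simeq\RG(G,\widehat W)$ for every lattice $W$.
\item If $\type(\lambda_i-\lambda_j)>0$ for all $i,j$, then $\widehat W$
contains exactly one lattice.
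\end{enumerate}
\end{introthm}

\begin{introthm}[Categorical convergence, {\cite[Thm.~4]{GW26}}]\label{thm:D}
Let $S\subset\overline K$ be an additive subgroup that contains $\Z$ and
consists of elements of positive type. Base change is an equivalence
$\Rep_G^S(B)\simeq\Rep_G^S(\BdR)$ between the categories of representations with
Sen weights in $S$.
\end{introthm}

\begin{proof}[Idea of proofs]
The factors lost in the d\'evissage may vary, provided that their partial
products grow at most exponentially. For the operator $\phi$, the type condition
ensures this, and Theorem~\ref{thm:B} follows. A lattice is spanned by the
vectors of $\widehat D$ that are killed by a polynomial in $\phi$. The remaining
assertions come from Theorem~\ref{thm:B} applied to internal homs.
\end{proof}

\subsection{Comparison with earlier work}\label{ss:compare}

The four theorems are due to Gao and Wang. Our contribution is the proof.

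Since ordinary $t$-adic d\'evissage only reaches $\BdR$, Gao and Wang verify
four Tate--Sen axioms for the rings $B_r$ \cite[\S\S2--6]{GW26}. This takes
valuation preserving sections, the ramification theorem of \cite{Col08},
normalized traces on $L_r$, and an integral cohomology computation. They then
apply the descent and acyclicity results of \cite{BC08,Por24,RJRC22}. Here all
of this is replaced by Lemma~\ref{lem:dev} and Theorem~\ref{thm:TS}, and
ramified fields need no separate treatment. We also do without Fontaine's
classification of $\mathbf B_{\mathrm{dR}}$-representations, which they use for
Theorem~\ref{thm:C}(1). Their method gives information at a fixed radius that
ours does not, but the four theorems do not involve it. Another route to
decompletion goes through the analytic prismatization of \cite{ALRS26,Hau26},
which is far more general and also relies on Sen-theoretic axioms.

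The earlier argument closest to ours is that of Wiersig \cite{Wie}. He computes
the cohomology of the trivial representation from integral graded pieces, using
the torsion bounds of \cite{BSSW} for the twists $\mathcal O_C(n)$. A reduction
along the $t$-adic filtration also occurs in \cite[\S9]{Hau26}, for generically
flat bundles.

Our tools have familiar sources. Lemma~\ref{lem:dev} is a form of the method of
majorants. The operator on bounded sequences is the one in the Lyapunov--Perron
construction of stable manifolds. Its surjectivity is an elementary substitute
for the vanishing of higher locally analytic vectors \cite{Pan22,Por24}, which
is used in \cite{GPP26} to lift locally analytic vectors modulo powers of $t$.
Proposition~\ref{prop:Clark} is Clark's theorem \cite{Cla66} (see also
\cite[Ch.~13]{Ked22}). Proposition~\ref{prop:poly} is a canonical form of the
classical fact that a formal regular connection has a polynomial model (compare
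\cite[\S8]{GW26}).

\subsection{Some basic definitions and conventions}\label{ss:defs}

Banach spaces are ultrametric and over $\Q_p$. We use the open mapping theorem,
and the fact that a continuous linear surjection of such spaces has a continuous
linear section.

Each of $B$, $L$, $K_m\{t\}$, $R$ is given as a union of Banach algebras, which
we call its \emph{steps}. A map from a profinite set to such a union is
\emph{continuous} if it is a continuous map to one step. By \S\ref{sec:add},
this is the same as continuity for the colimit topology. A \emph{representation}
is a finite free module with a semi-linear action whose matrix in some basis is
continuous. The spans of this basis over the large steps are then Banach
representations, and we call them the steps of the module. Its continuous
cochains and its locally analytic vectors are the unions of those of its steps.

In $\RG(\phi,D)^{\Gamma=1}$, invariants are taken on the cohomology groups. All
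our complexes are complexes of vector spaces, so it is enough to compare their
cohomology. A bar denotes reduction modulo $t$.

\subsection{Structure of the paper}

The d\'evissage lemma is in \S\ref{sec:dev}, and the facts we need about $B$ are
in \S\ref{sec:ring}. Theorem~\ref{thm:A} is proved in
\S\S\ref{sec:H}--\ref{sec:main1}, and Theorems~\ref{thm:B}--\ref{thm:D} in
\S\S\ref{sec:conn}--\ref{sec:main2}. The addendum \S\ref{sec:add} reconciles the
possible notions of continuity.

\section{Axiom: convergent spaces and d\'evissage}\label{sec:dev}

\begin{defn}
A \emph{convergent space} is an increasing union $X=\bigcup_{r\gg0}X_r$ of
Banach spaces with continuous inclusions, together with a linear operator $t$
that preserves each $X_r$ and satisfies
\begin{equation}\label{eq:conv}
\eta_r|x|_r\le|tx|_r\le p^{-r}|x|_r\qquad(x\in X_r)
\end{equation}
for some $\eta_r>0$. Then $\overline X_r=X_r/tX_r$ is a Banach space.
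\end{defn}

\begin{example}
The ring $K_m\{t\}$ is a convergent space. If $X$ is a convergent space and
$\Sigma$ is a profinite set, then the spaces of continuous maps and of bounded
sequences,
\[
\cC(\Sigma,X)=\bigcup_r\cC(\Sigma,X_r),\qquad
\ell^\infty(X)=\bigcup_r\ell^\infty(X_r),
\]
are convergent for the supremum norms. The sequence
$0\to X_r\xrightarrow{t}X_r\to\overline X_r\to0$ of Banach spaces splits, so the
reductions of their steps are $\cC(\Sigma,\overline X_r)$ and
$\ell^\infty(\overline X_r)$.
\end{example}

\begin{lemma}[Convergent d\'evissage]\label{lem:dev}
Let $X,Y$ be convergent spaces, and let $f_n\colon X\to Y$ $(n\ge0)$ be linear
maps with $f_nt=tf_{n+1}$. Assume the following for each $r\gg0$.
\begin{enumerate}
\item[(i)] $f_n$ maps $X_r$ to $Y_r$, with norm bounded independently of $n$.
\item[(ii)] Every $\bar y\in\overline Y_r$ has a preimage of norm at most
$c_n|\bar y|$ under $\bar f_n\colon\overline X_r\to\overline Y_r$, where the
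$c_n\ge1$ are constants such that $c_0c_1\cdots c_n$ grows at most exponentially
in $n$.
\end{enumerate}
Then $f_0$ is surjective. More precisely, for each $r\gg0$ there are $r'$ and
$A$ such that every $y\in Y_r$ equals $f_0(x)$ for some $x\in X_{r'}$ with
$|x|_{r'}\le A|y|_r$.
\end{lemma}

When all the $f_n$ equal one map $f$, the open mapping theorem shows that (ii)
just says $Y_r=f(X_r)+tY_r$.

\begin{proof}
Put $y_0=y$. Given $y_n\in Y_r$, use (ii) to write
\[
y_n=f_n(x_n)+ty_{n+1},\qquad x_n\in X_r,\quad y_{n+1}\in Y_r,\quad
|x_n|_r\le2c_n|y_n|_r.
\]
By (i) and \eqref{eq:conv}, we have $|y_{n+1}|_r\le ac_n|y_n|_r$ with $a$
independent of $n$ and $y$. Hence $|x_n|_r$ and $|y_n|_r$ are at most
$b^{n+1}|y|_r$ for a constant $b$. Choose $r'\ge r$ with $p^{r'}>b$. Then
$x=\sum_nt^nx_n$ converges in $X_{r'}$ with the required bound, and
\[
y-f_0\Big(\sum_{n<N}t^nx_n\Big)=t^Ny_N
\]
tends to $0$ in $Y_{r'}$.
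\end{proof}

\section{The convergent de Rham period ring}\label{sec:ring}

The following facts are known (see \cite{Col08,GW26}). We check them from the
definition, which shows that $|\xi|_r\le p^{-r}$ and that the inclusions
$B_r\subset B_{r+1}$ do not increase norms.

\begin{lemma}\label{lem:ring}\hfill
\begin{enumerate}
\item $G$ acts continuously and isometrically on $B_r$.
\item An element $x\in B$ with $\theta(x)\ne0$ is a unit. Hence $B$ and $L$ are
local rings.
\item $|t|_r\le p^{-r}$, and for $r\gg0$ the map $\theta$ identifies $B_r/tB_r$
with $C$.
\item For each $m$ and for $r\gg0$, the subfield $K_m\subset\BdR$ embeds
continuously in $L_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1). The action is isometric because $g(\xi)\in\xi\Ainf^\times$. The map
$\Ainf\to B_r$ is continuous for the $(p,\xi)$-adic topology, so the elements of
the dense subring $\Binf$ have continuous orbit maps.

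Item (2). The kernel of $\theta$ on $B_r$ is $\xi B_r$, because
$\sum_ix_i(\xi/p^r)^i$ lies in it exactly when $x_0\in\xi\Binf$. Given
$x\in B_r$ with $\theta(x)\ne0$, choose $y\in\Binf$ with $\theta(xy)=1$. Then
$xy=1-\xi z$ with $z\in B_r$, and $|\xi z|_{r'}<1$ for $r'\gg0$. So $xy$ is a
unit of $B_{r'}$.

Item (3). With $u=[\varepsilon^{1/p}]-1$, we have
$t=\sum_{i\ge1}(-1)^{i-1}u^i\xi^i/i$. The numbers $p^{r(i-1)}/i$ lie in $\Z_p$
and tend to $0$. Hence $|t|_r\le p^{-r}$ and $t/\xi\in B$. As
$\theta(t/\xi)=\zeta_p-1\ne0$, the element $t/\xi$ is a unit of $B_r$ for
$r\gg0$.

Item (4). Write $K_m=F(\alpha)$ with $F=W(k)[1/p]\subset\Binf$. Let $P$ be the
minimal polynomial of $\alpha$, and let $\beta\in\Binf$ lift $\alpha$. By Item
(2), we can write
\[
P(\beta+z)/P'(\beta)=b_0+z+\sum_{i\ge2}b_iz^i\in B[z],\qquad\theta(b_0)=0.
\]
As $r\to\infty$, the norm $|b_0|_r$ tends to $0$ and the other $|b_i|_r$ stay
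bounded. So for $r\gg0$ the map $z\mapsto-b_0-\sum_{i\ge2}b_iz^i$ is a
contraction of $\{z\in B_r:\theta(z)=0,\ |z|_r\le|b_0|_r\}$. Its fixed point
gives a root of $P$ in $B_r$ that lifts $\alpha$, and this root is the image of
$\alpha$ in $\BdR$. The embedding is continuous because $K_m/F$ is finite.
\end{proof}

By Items (3) and (4), $K_m\langle t/p^r\rangle$ embeds continuously in $L_r$ for
$r\gg0$. By Item (3), multiplication by $t$ on $B_r$ is injective with closed
image for $r\gg0$, so it is bounded below. Hence every representation over $B$
or $L$ is a convergent space. For $W\in\Rep_G(B)$ we have
$\overline W_r=\overline W$ for $r\gg0$.

\section{Almost purity}\label{sec:H}

\begin{prop}\label{prop:H}
Let $W\in\Rep_G(B)$.
\begin{enumerate}
\item $H^i(H,\cC(\Sigma,W))=0$ for $i\ge1$ and every profinite set $\Sigma$ with
trivial action.
\item $W_r^H/tW_r^H=\overline W^H$ for $r\gg0$. In particular,
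$\overline L_r=\widehat K_\infty$ for $r\gg0$.
\item $W^H\in\Rep_\Gamma(L)$, and $B\otimes_LW^H=W$.
\item Inflation $\RG(\Gamma,W^H)\to\RG(G,W)$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1). Let $X$ and $Y$ be the convergent spaces of $(i-1)$-cochains and of
$i$-cocycles of $H$ with values in $\cC(\Sigma,W)$. The coboundary
$\partial\colon X\to Y$ commutes with $t$, since $H$ fixes $t$. By
Theorem~\ref{thm:TS}(1) and (3), $H^i(H,\overline W)=0$. So the coboundary onto
the $i$-cocycles of $\overline W$ has a continuous linear section, and therefore
$H^i(H,\cC(\Sigma,\overline W))=0$ too. Thus any $y\in Y_r$ is $\partial x+ty'$
with $x\in X_r$, and $y'$ is a cocycle because $t$ is injective. This says
$Y_r=\partial X_r+tY_r$, and Lemma~\ref{lem:dev} applies.

Item (2). Fix a large $r$ and lift $\bar w\in\overline W^H$ to $w\in W_r$. Then
$\partial w=tz$ for a cocycle $z$ with values in $W_r$. By the precise form of
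Lemma~\ref{lem:dev}, $z=\partial x$ with $x\in W_{r'}$, where $r'$ does not
depend on $\bar w$. So $w-tx\in W_{r'}^H$ lifts $\bar w$. The kernel of
reduction is $(tW_{r'})^H=tW_{r'}^H$.

Item (3). Lift an $H$-fixed basis of $\overline W$ to $W^H$. Since $B$ is local,
we get a basis of $W$, and $W^H$ is its $L$-span.

Item (4). We use the Hochschild--Serre spectral sequence in the form
\begin{equation}\label{eq:HS}
E_1^{a,b}=H^b(H,\cC(\Gamma^a,W))\Longrightarrow H^{a+b}(G,W).
\end{equation}
It comes from the double complex $\cC(\Gamma^{a+1}\times G^{b+1},W)^G$ and
Shapiro's lemma, which holds because $G\to\Gamma$ has a continuous section as a
map of spaces. By Item (1) only the row $b=0$ is nonzero, and this row is the
cochain complex of $\Gamma$ with values in $W^H$.
\end{proof}

\section{Bounded orbits and locally analytic decompletion}\label{sec:Gamma}

\begin{setup}\label{setup}
Let $V\in\Rep_\Gamma(L)$ have rank $d$. Then $V=W^H$ for $W=B\otimes_LV$, so
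$\overline V=\overline W^H$. Use a basis as in Theorem~\ref{thm:TS}(3) to
identify $\overline V$ with $\widehat K_\infty^d$, with the supremum norm, and
let $U_g$ be the matrix of $g\in\Gamma$. Fix a power $\pi$ of $p$ with
$|\pi|\le p^{-2}$ and $\kappa|\pi|<1$. Let $m$ be so large that
Theorem~\ref{thm:TS}(2) holds, all the $U_g$ have entries in $K_m$, and
$\gamma=\gamma_m$ satisfies
\[
|\chi(\gamma)-1|\le|\pi|,\qquad|U_\gamma-1|\le|\pi|.
\]
For $n\ge0$, define operators on $V$ and on $\ell^\infty(V)$ by
\[
\delta_n=\frac{\chi(\gamma)^n\gamma-1}{\pi},\qquad
P_n\big((v_j)_{j\ge0}\big)=(v_{j+1}-\delta_nv_j)_{j\ge0},
\]
and put $\delta=\delta_0$. Since $\gamma(t)=\chi(\gamma)t$, we have
$\delta_nt=t\delta_{n+1}$ and $P_nt=tP_{n+1}$.
\end{setup}

\begin{lemma}\label{lem:P}
Let $n\ge0$.
\begin{enumerate}
\item $\delta_n$ preserves both summands of
$\overline V=K_m^d\oplus(K_m^\perp)^d$. It has norm at most $1$ on the first,
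and it has an inverse of norm at most $\kappa|\pi|<1$ on the second.
\item $P_n$ is surjective on $\ell^\infty(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1). If $\gamma(x)$ denotes the coordinatewise action on
$\widehat K_\infty^d$, then
\[
\delta_nx=\frac{\gamma(x)-x}{\pi}+\frac{\chi(\gamma)^nU_\gamma-1}{\pi}\,\gamma(x).
\]
Both terms preserve the summands, and the second is an operator of norm at most
$1$. The first vanishes on $K_m^d$ and has an inverse of norm at most
$\kappa|\pi|$ on $(K_m^\perp)^d$. A geometric series gives the claim.

Item (2). Let $(y_j)$ be a bounded sequence in $K_m^d$, respectively in
$(K_m^\perp)^d$. The equations $v_{j+1}-\delta_nv_j=y_j$ are solved by
\[
v_j=\sum_{0\le i<j}\delta_n^{\,j-1-i}y_i,\qquad\text{respectively}\qquad
v_j=-\sum_{i\ge j}\delta_n^{\,j-1-i}y_i.
\]
In both cases $\sup_j|v_j|\le\sup_j|y_j|$, by Item (1). For $r\gg0$, the
quotient norm on $\overline V_r=\overline V$ is equivalent to the maximum of the
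norms of the two components. So Lemma~\ref{lem:dev} applies to the family
$P_n,P_{n+1},\dots$, with all the constants in (ii) equal.
\end{proof}

\begin{construction}\label{cons:D}
For $v\in V_r$, put $\|v\|_r=\sup_{j\ge0}|\delta^jv|_r\in[0,\infty]$, and let
\[
D_{m,r}=\{v\in V_r:\|v\|_r<\infty\},\qquad D_m=\bigcup_rD_{m,r}.
\]
The map $v\mapsto(\delta^jv)_j$ identifies $D_{m,r}$ with the kernel of $P_0$ on
$\ell^\infty(V_r)$, so $D_{m,r}$ is a Banach space. On it, $\delta$ has norm at
most $1$.

Since $\delta_1=\chi(\gamma)\delta+(\chi(\gamma)-1)/\pi$, we have
$\Z_p[\delta_1]=\Z_p[\delta]$. Hence, for $v\in V_r$,
\[
\|v\|_r=\sup_{Q\in\Z_p[\delta]}|Qv|_r,\qquad
\|tv\|_r=\sup_{Q\in\Z_p[\delta]}|tQv|_r.
\]
So $\|\cdot\|_r$ satisfies \eqref{eq:conv} on all of $V_r$. It follows that
$D_m$ is a convergent space and that
\begin{equation}\label{eq:sat}
D_{m,r}\cap tV_r=tD_{m,r}.
\end{equation}

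For $r\gg0$, the elements of $K_m$ and of $\Gamma$ act on $V_r$ by bounded
operators that commute with $\delta$, so they act by bounded operators on
$D_{m,r}$. As $t/p^r$ has norm at most $1$, the space $D_{m,r}$ is a Banach
module over $K_m\langle t/p^r\rangle$. Finally, for $v\in D_{m,r}$ and
$x\in\Z_p$,
\begin{equation}\label{eq:Mahler}
\gamma^xv=\sum_{j\ge0}\binom xj\pi^j\delta^jv,
\end{equation}
because both sides are continuous maps to $V_r$ and they agree on $\Z_{\ge0}$.
The series converges uniformly in $D_{m,r}$, so $\Gamma$ acts continuously on
$D_{m,r}$.
\end{construction}

\begin{theorem}\label{thm:orbits}
In Set-up~\ref{setup}, the following hold.
\begin{enumerate}
\item The image of $D_m$ in $\overline V$ is $K_m^d$.
\item Any $e_1,\dots,e_d\in D_m$ that lift a basis of $K_m^d$ form a basis of
$V$ over $L$ and a basis of $D_m$ over $K_m\{t\}$. Moreover
$D_m\in\Rep_\Gamma(K_m\{t\})$.
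\item $\gamma-1$ is bijective on $V/D_m$.
\item $D_m\subset D_{m+1}$, and $\bigcup_mD_m=V^{\la}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1). By Lemma~\ref{lem:P}(1), the vectors of $\overline V$ with bounded
$\delta$-orbit are exactly those of $K_m^d$. So the image lies in $K_m^d$.
Conversely, let $\bar e\in K_m^d$, and lift $(\delta^j\bar e)_j$ to
$u\in\ell^\infty(V)$. Then $P_0u=ty$ with $y\in\ell^\infty(V)$, and $y=P_1v$ by
Lemma~\ref{lem:P}(2). Thus $P_0(u-tv)=0$, so $u_0-tv_0$ lies in $D_m$ and lifts
$\bar e$.

Item (2). The $e_i$ form a basis of $V$ because $L$ is local. Hence the map
\[
f\colon K_m\{t\}^d\to D_m,\qquad(a_i)\mapsto\sum_ia_ie_i
\]
is injective. For $r\gg0$ it maps $K_m\langle t/p^r\rangle^d$ continuously to
$D_{m,r}$, and $D_{m,r}=f(K_m^d)+tD_{m,r}$ by Item (1) and \eqref{eq:sat}. By
Lemma~\ref{lem:dev}, $f$ is bijective, and $f^{-1}$ maps each $D_{m,r}$
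continuously to a step. In particular, the matrix of the $\Gamma$-action in the
basis $(e_i)$ is continuous.

Item (3). If $\delta v$ has a bounded orbit, so does $v$. This gives
injectivity. Given $y\in V$, solve $P_0v=(y,0,0,\dots)$. Then $v_1\in D_m$ and
$y=v_1-\delta v_0$, which gives surjectivity.

Item (4). The inclusion holds because
$(\gamma_{m+1}-1)/\pi=((1+\pi\delta)^p-1)/\pi\in\Z_p[\delta]$. By Amice's
theorem \cite{Ami64}, a continuous function from $\Z_p$ to a Banach space is
locally analytic if and only if its $j$-th Mahler coefficient is $O(\rho^j)$ for
some $\rho<1$. The Mahler coefficients of $x\mapsto\gamma^xv$ are the vectors
$(\gamma-1)^jv$. Hence $D_m\subset V^{\la}$.

Conversely, suppose that $|(\gamma-1)^jv|_r\le A\rho^j$ for all $j$, with
$0<\rho<1$. Then $|Q(\gamma-1)v|_r\le A|Q|_\rho$ for all $Q\in\Q_p[T]$, where
$|\cdot|_\rho$ is the Gauss norm of radius $\rho$. For $s\gg0$ we have
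$|(1+T)^{p^s}-1|_\rho\le|\pi|$. Thus $|(\gamma_{m+s}-1)^jv|_r\le A|\pi|^j$ for
all $j$, and $v\in D_{m+s}$.
\end{proof}

\section{Main theorems I: decompletion}\label{sec:main1}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:orbits} with $V=L$ and $e_1=1$ gives $L^{\la}=R$.

\emph{Item (1).} We have $(B\otimes_LV)^H=V$ for $V\in\Rep_\Gamma(L)$. With
Proposition~\ref{prop:H}(3), this gives $\Rep_\Gamma(L)\simeq\Rep_G(B)$.

A basis $(e_i)$ as in Theorem~\ref{thm:orbits}(2) serves for all larger $m$ too.
So $V^{\la}=\bigoplus_iRe_i$ is an object of $\Rep_\Gamma(R)$, and
$L\otimes_RV^{\la}=V$.

Conversely, let $D'\in\Rep_\Gamma(R)$ have basis $(e_i)$, and put
$V=L\otimes_RD'$. Let $N=\bigoplus_iK_l\langle t/p^r\rangle e_i$ be a step of
$D'$. For $m\ge l$ and $a\in K_l\langle t/p^r\rangle$ we have
$|\gamma_m(a)-a|\le|\chi(\gamma_m)-1||a|$, and $\gamma_me_i\to e_i$ in $N$.
Hence $\gamma_m-1$ has norm at most $|\pi|$ on $N$ for $m\gg0$. Since $N$ maps
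continuously to a step of $V$, the $e_i$ lie in $D_m$. Theorem~\ref{thm:orbits}
now gives $V^{\la}=\bigoplus_iRe_i=D'$. Thus
$\Rep_\Gamma(R)\simeq\Rep_\Gamma(L)$. Both equivalences are given by base
change, so they respect tensor products.

\emph{Item (2).} The first quasi-isomorphism is Proposition~\ref{prop:H}(4). For
a Banach representation $N$ of $\Gamma$, and hence for a union of such, we have
\begin{equation}\label{eq:cyc}
H^i(\Gamma,N)=H^i(\Gamma_m,N)^\Gamma,\qquad
\RG(\Gamma_m,N)\simeq[N\xrightarrow{\gamma_m-1}N],
\end{equation}
because $\Gamma_m\simeq\Z_p$ has finite index. So the cohomology lies in degrees
$0$ and $1$, and Theorem~\ref{thm:orbits}(3) gives
$H^i(\Gamma,D_m)=H^i(\Gamma,V)$ for $m\gg0$. Taking the colimit over $m$, we get
$\RG(\Gamma,D)\simeq\RG(\Gamma,V)$.

By \eqref{eq:Mahler}, the derivative of the action on $D_m$ is
$\phi=\log\gamma_m/\log\chi(\gamma_m)$. It is $K_m$-linear and bounded on each
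$D_{m,r}$, it reduces to $\Theta$, and it satisfies $\phi t=t(\phi+1)$. On
$D_{m,r}$ we have $\|\gamma_m-1\|\le p^{-2}$, so the second factor in
\begin{equation}\label{eq:log}
\log\gamma_m=(\gamma_m-1)\sum_{j\ge0}\frac{(1-\gamma_m)^j}{j+1}
\end{equation}
is invertible. Hence $\phi$ and $\gamma_m-1$ have the same kernel and the same
image on $D_m$. By \eqref{eq:cyc} and Galois descent for $K_m/K$, we obtain
$\Gamma$-equivariant isomorphisms
\[
H^i(\Gamma,D_m)\otimes_KK_m\xrightarrow{\ \sim\ }H^i(\phi,D_m).
\]
In degree $1$ we normalize this map to send a cocycle $z$ to the class of
$z(\gamma_m)/\log\chi(\gamma_m)$. The maps are then compatible as $m$ grows,
since $z(\gamma_m^p)\equiv pz(\gamma_m)$ modulo $(\gamma_m-1)D_m$. In the
colimit, $H^i(\Gamma,D)\otimes_KK_\infty=H^i(\phi,D)$. Taking invariants gives
$H^i(\Gamma,D)=H^i(\phi,D)^\Gamma$.

\emph{Item (3).} The operator $\phi$ acts on $t^nD/t^{n+1}D$ as $\Theta+n$,
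which is injective for $n\gg0$. So $\ker\phi$ embeds in some $D/t^ND$ and has
finite dimension over $K_\infty$. By Item (2), $H^0(G,W)$ is finite dimensional.
For $H^1$, see Example~\ref{ex:inf}.
\end{proof}

\begin{example}\label{ex:inf}
As in \cite{GW26}, we twist by a Liouville power of $\chi$. Put $n_1=1$,
$n_{j+1}=n_j+p^{jn_j}$ and $\lambda=-\lim_jn_j\in\Z_p$, so that
$|\lambda+n_j|=p^{-jn_j}$. Let $W=Be$ with $ge=\langle\chi(g)\rangle^\lambda e$,
where $\langle\cdot\rangle$ is the projection of $\Z_p^\times$ to $1+2p\Z_p$.
Then $D=Re$ and
\[
\phi\Big(\sum_na_nt^ne\Big)=\sum_n(\lambda+n)a_nt^ne.
\]
Choose disjoint infinite sets $J_1,J_2,\dots$ of positive integers, and put
$w_i=\sum_{j\in J_i}t^{n_j}e\in D$. Consider a finite sum $\sum_ib_iw_i$ with
$b_i\in K_\infty$ and some $b_i\ne0$. A preimage under $\phi$ would have
$|a_{n_j}|=|b_i|p^{jn_j}$ for all $j\in J_i$, so it would not converge on any
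disc. The $w_i$ are therefore linearly independent in $H^1(\phi,D)$, and
$\dim_KH^1(G,W)=\infty$.
\end{example}

\section{Regular connections}\label{sec:conn}

\subsection{Clark's theorem by d\'evissage}

\begin{prop}\label{prop:Clark}
Let $W\in\Rep_G(B)$ have Sen weights $\lambda_i$ such that $\type(-\lambda_i)>0$
and $\lambda_i+n\ne0$ for all $i$ and all integers $n\ge0$. Then $\phi$ is
bijective on $D$.
\end{prop}

\begin{proof}
Each $\Theta+n$ is invertible, so $\phi$ is injective. For surjectivity, apply
Lemma~\ref{lem:dev} to $f_n=\phi+n$ on $D_m$, whose large steps have reduction
$K_m^d$. By Cramer's rule we may take $c_n$ to be a constant times
$\prod_i\min(1,|\lambda_i+n|)^{-1}$. It remains to bound the partial products.

Fix $\lambda=\lambda_i$ and $N\ge0$, and let $n_0\in\{0,\dots,N\}$ minimize
$|\lambda+n_0|$. Then $|n-n_0|\le\min(1,|\lambda+n|)$ for $0\le n\le N$, so
\[
\prod_{n=0}^N\min(1,|\lambda+n|)\ \ge\ \min(1,|\lambda+n_0|)\,|n_0!\,(N-n_0)!|
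\ \ge\ \min(1,|\lambda+n_0|)\,p^{-N}.
\]
By the type condition, the right side decreases at most exponentially in $N$.
\end{proof}

\subsection{A polynomial model for Fontaine's connection}

\begin{prop}\label{prop:poly}
In the notation of Theorem~\ref{thm:Fon}, let $M\subset\widehat D$ be the set of
vectors killed by $Q(\phi)$ for some nonzero $Q\in K[T]$. Then $M$ is a
$\Gamma$-stable finite free $K_\infty[t]$-module, and
$K_\infty[[t]]\otimes_{K_\infty[t]}M=\widehat D$.
\end{prop}

\begin{proof}
The set $M$ is $\Gamma$-stable because $Q(\phi)$ commutes with $\Gamma$. Since
$Q(\phi)t=tQ(\phi+1)$, it is a $K_\infty[t]$-module with
$M\cap t\widehat D=tM$.

For a monic irreducible $Q\in K[T]$, write $[Q]$ for the part of a module killed
by a power of $Q(\phi)$. Then $M=\bigoplus_Q\widehat D[Q]$. Choose $N\ge1$,
depending on $Q$, such that $Q(\Theta+n)$ is invertible for all $n\ge N$. Then
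$Q(\phi)$ is bijective on $t^N\widehat D$, and so
$\widehat D[Q]\simeq(\widehat D/t^N)[Q]$. This space is finite dimensional over
$K_\infty$, and it surjects onto $(\widehat D/t)[Q]$ by the Fitting
decomposition. Let $E$ be the sum of the $\widehat D[Q]$ over the finitely many
$Q$ with $(\widehat D/t)[Q]\ne0$. As $\Theta$ is algebraic over $K$, the space
$E$ surjects onto $\widehat D/t$.

Any $x\in\widehat D[Q]$ can be written as $e+tx'$ with
$e\in E\cap\widehat D[Q]$, and then $x'\in\widehat D[Q(T+1)]$. After $N$ such
steps the remainder lies in $\widehat D[Q(T+N)]=0$. Hence $E$ generates $M$ over
$K_\infty[t]$. Being finitely generated and torsion free, $M$ is free. Since
$M/tM=\widehat D/t$, a basis of $M$ is a basis of $\widehat D$.
\end{proof}

\section{Main theorems II: convergence}\label{sec:main2}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\widehat W=\BdR\otimes_BW$. By Theorem~\ref{thm:TS}, the spectral sequence
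\eqref{eq:HS} for $\overline W(n)$, and \eqref{eq:cyc}, the $G$-cohomology of
$\overline W(n)$ consists of the $\Gamma$-invariants in the kernel and cokernel
of $\delta_n$ on $\overline V$, for the twisted action. By
Lemma~\ref{lem:P}(1), only $K_m^d$ contributes. There $\delta_n$ is $\Theta+n$
times an invertible operator, as in \eqref{eq:log}. So this cohomology is finite
dimensional, and it vanishes when $\Theta+n$ is invertible.

The sequences
\[
0\to tW\to W\to\overline W\to0,\qquad
0\to t\widehat W\to\widehat W\to\overline W\to0
\]
stay exact on continuous cochains, since the surjections have continuous
sections. By the five lemma, the theorem for $tW$ implies the theorem for $W$.
The weights $\lambda_i+1$ of $tW$ satisfy the same type condition. We may
therefore assume that $\lambda_i+n\ne0$ for all $i$ and all $n\ge0$.

Now $W$ is acyclic by Proposition~\ref{prop:Clark} and Theorem~\ref{thm:A}(2).
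The cochain complex of $\widehat W$ is complete for the $t$-adic filtration, and
its graded pieces are the cochain complexes of the $\overline W(n)$, $n\ge0$.
These are acyclic, so $\widehat W$ is acyclic too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:ring}, $B$ is a local domain with maximal ideal $tB$, and
$\bigcap_nt^nB=0$. So $B$ is a discrete valuation ring, and $B\to\BdR$ is
faithfully flat. Every lattice is therefore finite free, and it is an object of
$\Rep_G(B)$ by Lemma~\ref{lem:top}(2).

For Item (1), take $W=B\otimes_{K_\infty[t]}M$ with $M$ as in
Proposition~\ref{prop:poly}. This lattice is functorial in $\widehat W$. Item
(2) is Theorem~\ref{thm:B}.

For Item (3), let $W_1,W_2$ be lattices. The Sen weights of $\Hom_B(W_1,W_2)$
are the differences $\lambda_i-\lambda_j$. By Theorem~\ref{thm:B} in degree $0$,
the identity of $\widehat W$ lies in $\Hom_B(W_1,W_2)$. Thus $W_1\subset W_2$,
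and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $W_1$ and $W_2$ have Sen weights in the group $S$, so does
$\Hom_B(W_1,W_2)$. Theorem~\ref{thm:B} in degree $0$ then gives full
faithfulness, and Theorem~\ref{thm:C}(1) gives essential surjectivity.
\end{proof}

\section{Addendum: colimit topologies}\label{sec:add}

In \cite{GW26}, the rings $B$, $L$, $R$ carry colimit topologies. We check that
these give the continuous cochains, and hence the representations, of
\S\ref{ss:defs}. The choice of steps does not matter: by Baire's theorem and the
closed graph theorem, any two countable exhaustions of one ring by Banach spaces
continuously embedded in $\BdR$ are cofinal.

\begin{lemma}\label{lem:top}\hfill
\begin{enumerate}
\item Let $\Sigma$ be profinite, and let $f$ be a map from $\Sigma$ to $B$, $L$
or $R$ that is continuous for the colimit topology, formed in topological spaces
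or in locally convex spaces. Then $f$ is a continuous map to one step.
\item A cocycle $U\colon G\to\mathrm{GL}_d(B)$ that is continuous for the
topology of $\BdR$ is a continuous map to the matrices over some $B_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a continuous linear section $s\colon C\to B_1$ of $\theta$. The operator
$\tau=t^{-1}(1-s\theta)$ is continuous on $\BdR$, and on $B_r$ for $r\gg0$. With
$a_n=\theta\tau^n$, each $x\in\BdR$ equals $\sum_ns(a_n(x))t^n$. On $R$, let
$a_n$ instead be the $n$-th Taylor coefficient. In both cases the $a_n$ are
continuous linear maps to $C$, and on each step $|a_n(x)|\le b^{n+1}|x|$ for a
constant $b$.

Item (1). A seminorm that is continuous on every step is continuous for either
colimit topology, so it is bounded on $f(\Sigma)$. We claim that
$A_n=\sup_\Sigma|a_n\circ f|$ grows at most exponentially. Otherwise there are
$n_1<n_2<\cdots$ with $A_{n_j}\ge j^{n_j+2}$. The seminorm
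$\sup_jj^{-n_j-1}|a_{n_j}(x)|$ is then continuous on every step and unbounded on
$f(\Sigma)$, a contradiction.

For $B$, the claim shows that $f=\sum_n(s\circ a_n\circ f)t^n$ converges
uniformly in $B_r$ for $r\gg0$. This settles $B$, and also $L$, since $L_r$ is
the subspace $L\cap B_r$ of $B_r$.

For $R$, the Taylor series converges uniformly in the same way, once we know
that $f(\Sigma)$ lies in one $K_m\{t\}$. If it does not, choose for each $m$ an
index $i_m$ and a $K$-linear form $\ell_m\colon K_\infty\to K$ that kills $K_m$
and satisfies $\sup_\Sigma|\ell_m\circ a_{i_m}\circ f|\ge m$. On each step, the
seminorm $\sup_m|\ell_m\circ a_{i_m}|$ has finitely many nonzero terms and is
continuous. It is unbounded on $f(\Sigma)$, again a contradiction.

Item (2). The sets $\{g:|a_n(U_g)|\le j^{n+1}\text{ for all }n\}$, $j\ge1$, are
closed and cover $G$. By Baire's theorem, one of them contains a nonempty
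compact open set $\Sigma$. By uniform convergence, $U|_\Sigma$ is continuous
with entries in some $B_r$. The identity $U_{gh}=U_g\,g(U_h)$ gives the same
conclusion on each translate $g\Sigma$, and finitely many translates cover $G$.
\end{proof}

\end{document}
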